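\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{\sf Effort Discrimination in Conflict Networks:\\ A Short Proof of the Curvature and Neutrality Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a semi-symmetric conflict network with production function $f$, Sun, Xu and Zhou (2023) show that the curvature of $f/f'$ ranks total effort under discriminatory effort (DE) and uniform effort (UE), and that the two totals agree for all prizes only under Tullock technology. We give a short, self-contained proof of both results. The tangent-line inequality for the reciprocal function verifies the equilibrium and excludes every other profile, in both regimes at once. This removes the appeal to uniqueness theorems based on variational inequalities. One ratio then gives the sign of the effort gap. Jensen's inequality applied to this ratio yields the ranking, and differentiating it once yields the Tullock form, without Cauchy's functional equation.
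\end{abstract}

\section{Introduction}
\label{sec:intro}

A contestant who faces several rivals on several fronts must decide both how hard to fight and where. Conflict networks model these linked decisions; see \cite{FO} and \cite{XZZ}. A basic question is whether contestants spend more when they can tailor effort to each battle (discriminatory effort, DE) or when one level must serve for all battles (uniform effort, UE).

\cite{SXZ}, henceforth SXZ, answer it for semi-symmetric networks in terms of $h=f/f'$, where $f$ is the production function. By their Theorem~1, discrimination lowers total effort if $h$ is convex, raises it if $h$ is concave, and leaves it unchanged if $h$ is linear. By their Theorem~2, total effort is unchanged for all prizes only under Tullock technology, even if the technology may vary with the size of the battle. Their proof constructs the two equilibria separately and takes their uniqueness from Theorem~2(ii) and Proposition~5 of \cite{XZZ}, which belong to a variational inequality theory of general conflict networks. It then uses Jensen's inequality for the first theorem and a reduction to Cauchy's equation for the second.

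In this paper, we prove both theorems from the primitives with elementary calculus. There are two simplifications.

The first concerns equilibrium, where most of the work behind Theorem~1 lies. We show that, at any profile other than the symmetric candidate, the players' gains from switching individually to their candidate strategies have a positive sum. This fact and the equilibrium property of the candidate both come from the inequality $(k+e)(k-e)\le k^2$. One argument covers DE and UE. No derivative is taken at the competing profile, so corner solutions, an infinite $f'(0)$, and the jump in winning probabilities at zero effort need no separate treatment.

The second concerns neutrality. We differentiate the neutrality identity at an arbitrary effort vector. The variables then separate, and the derivative of $h$ is seen to be constant. This replaces the passage through a weighted Jensen equation and Cauchy's equation.

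Several ingredients are due to SXZ and are kept here: the equilibrium equations, the use of Jensen's inequality, the choice of prizes that implement given efforts, the identity $J=1$ of Section~\ref{sec:neutrality}, and the observation that its derivative at equal efforts makes the functions $h_k$ proportional. The curvature of $f/f'$ appears earlier in the work of \cite{FL} on splitting a contest.

Our uniqueness argument draws on the literature on concave games. Summing the gains from unilateral deviations goes back to \cite{NI}. Combining a concave total payoff with convexity in the rivals' actions is the idea behind the condition of \cite{Goodman} for the uniqueness theorem of \cite{Rosen}, and behind the socially concave games of \cite{EMN}; see also \cite{HM}. \cite{SW} characterize uniqueness of a pure coarse correlated equilibrium through an inequality of this kind and apply it to two-player contests. The principle is thus known. What we add is a direct verification, a few lines long, for the two games at hand. No theorem from these papers is used. Unlike the results of \cite{XZZ}, our argument is limited to semi-symmetric networks, which is the setting of both theorems.

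Section~\ref{sec:example} illustrates the comparison, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:eqm} treats equilibrium and the curvature theorem, and Section~\ref{sec:neutrality} treats neutrality. The proofs are in Appendix~\ref{sec:appendix}.

\section{A motivating example}
\label{sec:example}

Take the triangle network of SXZ. Each pair among three players fights for a prize $v_2$, all three fight for a prize $v_3$, and total effort $X$ costs $X^2/2$. If everyone in a battle exerts $z$, the marginal benefit of effort is $v_2/(4h(z))$ in a two-player battle and $2v_3/(9h(z))$ in the three-player battle.

Set $v_2=24h(1)$ and $v_3=27h(4)$. Under DE, each player then exerts $1$, $1$ and $4$ in her three battles, where all marginal benefits equal the marginal cost $6$. Now let everyone spread the same total evenly, exerting $2$ in each battle. The marginal cost is still $6$, while the average marginal benefit becomes $6J$, with
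\[
J=\frac{\frac23h(1)+\frac13h(4)}{h(2)} .
\]
Players restricted to uniform effort therefore want to exert more if $J>1$ and less if $J<1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c||c|c}
$f(z)$ & $h(z)$ & $(v_2,v_3)$ & $J$ & Total effort\\\hline
$z/(1+z)$ & $z+z^2$ (convex) & $(48,540)$ & $4/3$ & UE $>$ DE\\
$\sqrt z$ & $2z$ (linear) & $(48,216)$ & $1$ & UE $=$ DE\\
$\sqrt{z(1+z)}$ & $z+\frac{z}{1+2z}$ (concave) & $(32,120)$ & $80/81$ & UE $<$ DE
\end{tabular}
\end{center}
Proposition~\ref{prop:sign} shows that this test is valid in every semi-symmetric network.

\section{Model}
\label{sec:model}

The model is that of SXZ. We let the technology depend on the size of the battle from the outset, so that one equilibrium analysis serves both theorems.

\paragraph{Players and battles}
The sets $\cN$ of players and $\cT$ of battles are finite and nonempty. Battle $t$ is fought by a set $\cN^t\subseteq\cN$ of at least two players, and its \emph{size} is $|\cN^t|$. We write $\cT_i$ for the battles of player $i$ and $\cK$ for the set of sizes that occur.

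\paragraph{Conflict structure}
For each $k\in\cK$, every player is in exactly $d_k\ge1$ battles of size $k$. Put
\[
D=\sum_{k\in\cK}d_k,\qquad w_k=\frac{d_k}{D},\qquad
\bar x=\sum_{k\in\cK}w_kx_k\quad\text{for }\bm x=(x_k)\in\bR_{++}^{\cK}.
\]
We identify such a vector $\bm x$ with the \emph{semi-symmetric profile} in which every participant in every size-$k$ battle exerts $x_k$. Each player's total effort is then $D\bar x$.

\paragraph{Conflict technology}
In a battle $t$ of size $k$ with efforts $\bm y^t=(y_j^t)_{j\in\cN^t}\ge\bm0$, participant $i$ wins with probability
\[
p_i^t(\bm y^t)=\frac{f_k(y_i^t)}{\sum_{j\in\cN^t}f_k(y_j^t)},
\]
read as $1/k$ when $\bm y^t=\bm0$. The function $f_k$ is continuous on $\bR_+$, with $f_k(0)=0$ and with $f_k'>0\ge f_k''$ on $(0,\infty)$.\footnote{Continuity at zero is implicit in SXZ, who use it in the proof of their Lemma~1.} On $(0,\infty)$, the function $h_k=f_k/f_k'$ satisfies
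\begin{equation}
\label{eq:h}
h_k>0,\qquad h_k'=1-\frac{f_kf_k''}{(f_k')^2}\ge1,\qquad h_k(0+)=0,
\end{equation}
where the limit holds because $h_k\le f_k/f_k'(1)$ on $(0,1]$. The technology is \emph{common} if all $f_k$ equal one function $f$, and then we write $h=f/f'$.

\paragraph{Valuation, cost, and payoff}
A battle $t$ of size $k$ carries the prize $v^t=v_k>0$. At a profile $\bm y$, player $i$ receives
\[
\Pi_i(\bm y)=\sum_{t\in\cT_i}v^tp_i^t(\bm y^t)-C(Y_i),\qquad Y_i=\sum_{t\in\cT_i}y_i^t .
\]
The cost $C$ is convex, strictly increasing and of class $C^2$. In particular, $C'$ is positive and nondecreasing on $(0,\infty)$. These data form a \emph{semi-symmetric conflict network}. We abbreviate
\[
a_k=v_k\,\frac{k-1}{k^2}.
\]

\paragraph{UE and DE}
Under DE, player $i$ may choose any $\bm y_i=(y_i^t)_{t\in\cT_i}\ge\bm0$. Under UE, the coordinates of $\bm y_i$ must all be equal. Equilibrium means Nash equilibrium in pure strategies, with no symmetry imposed.

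\section{Equilibrium analysis}
\label{sec:eqm}

When all participants in a size-$k$ battle exert $z>0$, the marginal benefit of effort there is $a_k/h_k(z)$. Marginal cost must match it battle by battle under DE, and on average under UE.

\begin{prop}
\label{prop:eqm}
A semi-symmetric conflict network has exactly one equilibrium in each regime. Under DE, it is the semi-symmetric profile given by the unique solution $\bm x^*\in\bR_{++}^{\cK}$ of
\begin{equation}
\label{eq:DE}
\frac{a_k}{h_k(x_k^*)}=C'(D\bar x^*)\qquad\text{for all }k\in\cK.
\end{equation}
Under UE, every effort equals the unique solution $x^u>0$ of
\begin{equation}
\label{eq:UE}
\sum_{k\in\cK}w_k\frac{a_k}{h_k(x^u)}=C'(Dx^u).
\end{equation}
\end{prop}

\begin{remark}
\label{rem:prizes}
As SXZ observe, every $\bm x\in\bR_{++}^{\cK}$ is the DE equilibrium for some prizes. By \eqref{eq:DE}, it suffices to choose $v_k>0$ so that $a_k=h_k(x_k)C'(D\bar x)$.
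\end{remark}

Let $X^*=D\bar x^*$ and $X^u=Dx^u$ be a player's total efforts in the two equilibria. The general form of the ratio in Section~\ref{sec:example} is
\[
J(\bm x)=\sum_{k\in\cK}w_k\frac{h_k(x_k)}{h_k(\bar x)} .
\]

\begin{prop}
\label{prop:sign}
The numbers $X^u-X^*$ and $J(\bm x^*)-1$ are both positive, both zero, or both negative.
\end{prop}

With a common technology, $J$ is the ratio of the two sides of Jensen's inequality. This gives the first theorem of SXZ.

\begin{thm}
\label{thm:curvature}
In every semi-symmetric conflict network with a common technology,
(1) $X^*\le X^u$ if $h$ is convex;
(2) $X^*\ge X^u$ if $h$ is concave;
(3) $X^*=X^u$ if $h$ is linear.
The inequalities are strict if the convexity or concavity is strict and the $a_k$ are not all equal.
\end{thm}

In either equilibrium, a player with total effort $X$ earns $\sum_kd_kv_k/k-C(X)$. Payoffs are therefore ranked in the order opposite to total efforts.

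\section{Neutrality and discussion}
\label{sec:neutrality}

\subsection{Neutrality}

Fix the players, the battles, the technologies $(f_k)$ and the cost $C$. Let $\cH$ be the family of networks obtained as the prize vector $(v_k)$ ranges over $\bR_{++}^{\cK}$.

\begin{defn}
The family $\cH$ is \emph{neutral} if $X^*=X^u$ in each of its members.
\end{defn}

By Remark~\ref{rem:prizes} and Proposition~\ref{prop:sign}, neutrality is equivalent to the identity $J\equiv1$. Solving this identity gives the second theorem of SXZ, together with its converse.

\begin{thm}
\label{thm:neutral}
Let $|\cK|\ge2$. Then $\cH$ is neutral if and only if, for every $k\in\cK$, there are $A_k>0$ and $r_k\in(0,1]$ with $f_k(z)=A_kz^{r_k}$.
\end{thm}

\begin{remark}
The factor $A_k$ cancels from the winning probabilities, and SXZ omit it from their statement. The condition $|\cK|\ge2$ is tacit in their theorem, whose proof selects two distinct sizes. It cannot be dropped: with one size, $J\equiv1$ for every technology.
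\end{remark}

\subsection{Discussion}

The proofs have two by-products, neither of which is needed for the theorems.

\paragraph{Randomized play}
Neither regime has any further equilibrium in mixed strategies. In such an equilibrium expected costs are finite, because prizes are bounded and zero effort is feasible. No player gains by switching to her strategy in Proposition~\ref{prop:eqm}, so the left side of \eqref{eq:unique} below has nonpositive expectation. That expression is zero at the pure equilibrium and positive elsewhere. Hence the pure equilibrium is played with probability one.

\paragraph{Necessity of curvature}
Suppose that the technology is common, $|\cK|\ge2$, and $X^*\le X^u$ for all prizes. Then $J\ge1$ everywhere, by Remark~\ref{rem:prizes} and Proposition~\ref{prop:sign}. Fix $k$ and put $\theta=w_k\in(0,1)$. Taking $x_k=y$ and all other coordinates equal to $z$ gives the case $j=1$ of
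\[
h\bigl(z+\theta^j(y-z)\bigr)-h(z)\le\theta^j\bigl(h(y)-h(z)\bigr)\qquad(y,z>0),
\]
and iteration gives every $j\ge1$. Dividing by $\theta^j$ and letting $j\to\infty$ yields $h'(z)(y-z)\le h(y)-h(z)$, so $h$ is convex. With the inequalities reversed, $X^*\ge X^u$ for all prizes forces $h$ to be concave.

\appendix
\section{Appendix}
\label{sec:appendix}

\subsection{Preliminary result}

The lemma concerns a single battle, so we drop the superscript $t$. Part (a) bounds the gain from leaving a symmetric profile, and part (b) bounds the total gain from returning to it.

\begin{lem}
\label{lem:battle}
In a battle of size $k$, let $z>0$, $\bm z=(z,\dots,z)$ and $\mu=\frac{k-1}{k^2h_k(z)}$. For every $\bm y\in\bR_+^k$,
\begin{itemize}
\item[(a)] $p_i(y_i,\bm z_{-i})-p_i(\bm z)\le\mu(y_i-z)$ for each $i$;
\item[(b)] $\sum_i\bigl[p_i(z,\bm y_{-i})-p_i(\bm y)\bigr]\ge-\mu\sum_i(y_i-z)$, with strict inequality if $\bm y\ne\bm z$.
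\end{itemize}
\end{lem}

\begin{proof}
Put $e_i=f_k(y_i)/f_k(z)-1\ge-1$ and $E_i=\sum_{j\ne i}e_j>-k$. Concavity of $f_k$ gives $e_i\le(y_i-z)/h_k(z)$, that is,
\[
\frac{k-1}{k^2}\,e_i\le\mu(y_i-z).
\]
Since $(k+e)(k-e)\le k^2$, we also have
\[
\frac1{k+e}\ge\frac1k-\frac{e}{k^2}\qquad\text{for }e>-k,\text{ with equality only at }e=0 .
\]
These two inequalities give
\begin{align*}
p_i(y_i,\bm z_{-i})&=1-\frac{k-1}{k+e_i}\le\frac1k+\frac{k-1}{k^2}\,e_i\le\frac1k+\mu(y_i-z),\\
\sum_ip_i(z,\bm y_{-i})&=\sum_i\frac1{k+E_i}\ge1-\frac{k-1}{k^2}\sum_ie_i\ge1-\mu\sum_i(y_i-z).
\end{align*}
The first line is (a). The second is (b), because $\sum_ip_i(\bm y)=1$, also when $\bm y=\bm0$. Equality in (b) requires every $E_i$ to vanish. In that case $(k-1)\sum_je_j=\sum_iE_i=0$, so $e_i=\sum_je_j-E_i=0$ and $y_i=z$ for all $i$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:eqm} and \ref{prop:sign}}

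\begin{proof}[Proof of Proposition~\ref{prop:eqm}]
\emph{The equations have solutions.} On $\bR_{++}^{\cK}$, let
\[
P(\bm x)=\sum_kd_ka_k\log f_k(x_k)-C(D\bar x).
\]
As $C$ lies above its tangent at $1$, $P$ is at most a constant plus $\sum_kd_k[a_k\log f_k(x_k)-C'(1)x_k]$. Each bracket is continuous and tends to $-\infty$ both as $x_k\to0$ and as $x_k\to\infty$, since $f_k(0+)=0$ and $f_k$ grows at most linearly. So $P$ attains a maximum on $\bR_{++}^{\cK}$, and also on the ray of positive constant vectors. The respective first-order conditions are \eqref{eq:DE} and \eqref{eq:UE}.

\emph{Any solution is the only equilibrium.} Fix a regime, and let $\bm x$ be the profile given by any positive solution of its equation. For a battle $t$ of size $k$, write $x^t=x_k$ and $b^t=a_k/h_k(x_k)$. For every strategy $\bm y_i$ allowed in the regime, convexity of $C$ gives
\begin{equation}
\label{eq:cost}
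C(Y_i)-C(D\bar x)\ \ge\ C'(D\bar x)\sum_{t\in\cT_i}(y_i^t-x^t)\ =\ \sum_{t\in\cT_i}b^t(y_i^t-x^t).
\end{equation}
Under DE, the equality holds term by term, by \eqref{eq:DE}. Under UE, it holds because $y_i^t-x^t$ does not depend on $t$ and the $b^t$, $t\in\cT_i$, have average $C'(D\bar x)$, by \eqref{eq:UE}. Let $R_i\ge0$ be the leftmost expression in \eqref{eq:cost} minus the rightmost.

Apply Lemma~\ref{lem:battle} to each battle $t$ with $z=x^t$, and multiply by $v^t$, noting that $v^t\mu=b^t$. Summing (a) over $t\in\cT_i$ and accounting for costs gives
\[
\Pi_i(\bm y_i,\bm x_{-i})-\Pi_i(\bm x)\le-R_i\le0,
\]
so $\bm x$ is an equilibrium. For any allowed profile $\bm y\ne\bm x$, summing (b) over $t\in\cT$ in the same way gives
\begin{equation}
\label{eq:unique}
\sum_{i\in\cN}\bigl[\Pi_i(\bm x_i,\bm y_{-i})-\Pi_i(\bm y)\bigr]>\sum_{i\in\cN}R_i\ge0 .
\end{equation}
Some player therefore gains by switching from $\bm y_i$ to $\bm x_i$, and $\bm y$ is not an equilibrium. Distinct solutions would give distinct equilibria, so the solution is unique as well.
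\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
The function $M(z)=\sum_kw_ka_k/h_k(z)-C'(Dz)$ is strictly decreasing on $(0,\infty)$, by \eqref{eq:h} and the convexity of $C$. It vanishes at $x^u$, by \eqref{eq:UE}. So $M(\bar x^*)$ has the sign of $x^u-\bar x^*=(X^u-X^*)/D$. Substituting $a_k=h_k(x_k^*)C'(X^*)$ from \eqref{eq:DE} gives
\[
M(\bar x^*)=C'(X^*)\bigl(J(\bm x^*)-1\bigr),
\]
and $C'(X^*)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curvature}}

\begin{proof}
Here $J(\bm x^*)=\sum_kw_kh(x_k^*)\big/h\bigl(\sum_kw_kx_k^*\bigr)$. By Jensen's inequality, this is at least $1$ for convex $h$, at most $1$ for concave $h$, and equal to $1$ for linear $h$. If the $a_k$ are not all equal, then by \eqref{eq:DE} neither are the $x_k^*$, and strict curvature makes the inequality strict. Now apply Proposition~\ref{prop:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neutral}}

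\begin{proof}
If $f_k(z)=A_kz^{r_k}$ for all $k$, then $h_k(z)=z/r_k$ and $J(\bm x)=\sum_kw_kx_k/\bar x=1$. So $\cH$ is neutral by Proposition~\ref{prop:sign}.

Conversely, let $\cH$ be neutral. Then $J\equiv1$ on $\bR_{++}^{\cK}$, by Remark~\ref{rem:prizes} and Proposition~\ref{prop:sign}. Given $k\in\cK$, choose $\ell\in\cK\setminus\{k\}$. Raising $x_k$ by $\varepsilon/w_k$ and lowering $x_\ell$ by $\varepsilon/w_\ell$ leaves $\bar x$ unchanged. Differentiating $J$ at $\varepsilon=0$ therefore gives
\begin{equation}
\label{eq:derivative}
\frac{h_k'(x_k)}{h_k(\bar x)}=\frac{h_\ell'(x_\ell)}{h_\ell(\bar x)}\qquad\text{for every }\bm x\in\bR_{++}^{\cK}.
\end{equation}
At constant vectors, this says that $(\log h_k)'=(\log h_\ell)'$, so $h_k=c\,h_\ell$ for a constant $c>0$. Equation~\eqref{eq:derivative} now reads
\[
h_k'(x_k)=c\,h_\ell'(x_\ell)\qquad\text{for all }x_k,x_\ell>0 .
\]
The right side does not involve $x_k$, so $h_k'$ is constant. By \eqref{eq:h}, $h_k(z)=z/r_k$ with $r_k\in(0,1]$. Integrating $(\log f_k)'(z)=r_k/z$ gives $f_k(z)=A_kz^{r_k}$ with $A_k>0$.
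\end{proof}

\end{document}
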